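\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,enumitem,framed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Dist}{\mathsf{Dist}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\maxfcsp}{\textsc{Max}-$\calF$-CSP}
\newcommand{\maxcut}{\textsc{Max-Cut}}

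\title{Optimal Simultaneous Approximation of Many Balanced Instances\\ of Every Constraint Satisfaction Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How well can one cut serve polynomially many graphs on the same vertices? We determine the polynomial time approximation threshold of this problem, and of its analogue for every constraint satisfaction problem, when the instances are \emph{balanced}: each has maximum degree within a constant factor of its average degree.

For every CSP $\calF$ we define a constant $\alpha^*(\calF)$, the best ratio of a single Gaussian rounding scheme. We give a polynomial time $(\alpha^*(\calF)-\eps)$-Pareto approximation for \emph{any number} of balanced instances, and we prove that $\alpha^*(\calF)+\eps$ is $\mathsf{W}[1]$-hard. This is a multiobjective counterpart of Raghavendra's theorem. Its proof does not use Unique Games, and its threshold can lie below the single-instance one by an arbitrarily large factor. For \maxcut{} we obtain a $0.8779$-approximation on polynomially many regular graphs. For arbitrary weights, we obtain SDP ratios for every CSP with up to $\log n/\log\log n$ instances.
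\end{abstract}

\section{Introduction}

The approximability of a single instance of a constraint satisfaction problem (CSP) is described by one theorem. Raghavendra~\cite{Rag08} showed that rounding the basic semidefinite program (SDP) is optimal for every CSP under the Unique Games Conjecture, and a proof of that conjecture has now appeared~\cite{OAI26a}. This paper proves a theorem of the same kind for CSPs with many objectives.

Let $\calF$ be a finite set of predicates of arity between $1$ and $w$ over the domain $[q]$, none of them identically false. An \emph{instance} $\calW$ of \maxfcsp{} on a set $V$ of $n$ variables is a collection of constraints with nonnegative weights. Each constraint applies a predicate of $\calF$ to distinct variables. We write $|\calW|$ for the total weight, $\deg(v,\calW)$ for the weight of the constraints containing $v$, and $\val(f,\calW)$ for the weight of the constraints satisfied by $f:V\to[q]$.

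Bhangale, Kopparty and Sachdeva~\cite{BKS15} introduced \emph{$k$-fold simultaneous} \maxfcsp. The input is a list of instances $\calW_1,\dots,\calW_k$ on $V$ and targets $c_1,\dots,c_k$. We are promised that some $f^\star$ has $\val(f^\star,\calW_\ell)\ge c_\ell$ for all $\ell$. An \emph{$\alpha$-Pareto approximation algorithm} finds, with probability at least $0.9$, an $f$ with $\val(f,\calW_\ell)\ge\alpha c_\ell$ for all $\ell$.

They gave constant factor algorithms based on linear programming for $k=\tilde O(\log^{1/4}n)$, and closed with three questions. When can SDP rounding be made to concentrate? What is the best ratio for each $\calF$? Is there a systematic way to prove hardness? The last two were posed for constant $k$. We answer all three for the following family of inputs, in which $k$ is unrestricted.

\begin{definition}
An instance $\calW$ is \emph{$\Delta$-balanced} if $\deg(v,\calW)\le\Delta|\calW|/n$ for every $v\in V$.
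\end{definition}

A regular graph is $2$-balanced. Unweighted graphs of bounded degree with $\Omega(n)$ edges are $O(1)$-balanced, and so are dense graphs.

\subsection{Observations about simultaneous approximation}

\paragraph{Large $k$ needs a restriction.} As noted in~\cite{BKS15}, deciding whether $k$ instances of \textsc{Max-1-SAT} can all get positive value is SAT with $k$ clauses. So for unrestricted instances and unrestricted $k$, every positive ratio is $\mathsf{NP}$-hard. That example places each objective on a few variables, which balance rules out.

\paragraph{Lotteries.} An SDP rounding algorithm typically makes global random choices, such as which threshold function to use. With one objective, a good average over these choices yields a good choice. With several objectives, every choice may be bad for one of them. So the natural benchmark is the best ratio of \emph{one fixed} rounding scheme.

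\paragraph{Long codes.} The usual reductions do not enforce this benchmark. They build an instance from many long codes. An assignment can follow different schemes on different long codes, and so reproduce the lottery.

\subsection{Results}

The benchmark above is a number $\alpha^*(\calF)\in[q^{-w},1]$, defined in Section~\ref{sec:notation}. Our main result is that it is the exact threshold. Hidden constants may depend on $\calF$ and $\eps$, and $\poly$ denotes a polynomial in the input length.

\begin{theorem}\label{thm:main}
For every $\calF$ and every $\eps>0$, the following hold.
\begin{enumerate}
\item There is a $(2k)^{O(\Delta)}\cdot\poly$-time $(\alpha^*(\calF)-\eps)$-Pareto approximation algorithm for $k$-fold simultaneous \maxfcsp{} on $\Delta$-balanced instances.
\item There is a constant $\Delta$ such that $(\alpha^*(\calF)+\eps)$-Pareto approximation on $\Delta$-balanced instances is $\mathsf{W}[1]$-hard, even with $k\le n$. That is, a (randomized) polynomial time algorithm for it gives (randomized) fixed-parameter algorithms for all of $\mathsf{W}[1]$.
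\end{enumerate}
\end{theorem}

\paragraph{Remarks}
\begin{enumerate}
\item Any fixed scheme that has been analyzed constraint by constraint gives a lower bound on $\alpha^*$. The scheme of~\cite{BKKST18} gives $\alpha^*\ge0.8780$ for \maxcut. That ratio was known for constantly many graphs, and it now holds up to $\eps$ for any number of regular graphs. The scheme of~\cite{LLZ02,BHZ24} gives $\alpha^*\ge0.940$ for \textsc{Max-2-SAT}.
\item The hardness result needs neither Unique Games nor the Exponential Time Hypothesis. The latter was the basis of the lower bound for $k=\omega(\log n)$ in~\cite{BKS15}, and it has recently been refuted~\cite{OAI26b,MP26}.
\end{enumerate}

\subsection{Complementary results}

\subsubsection{Arbitrary weights}
Without balance, heavy variables act as constants. Let $\calF^c$ be the set of non-constant predicates obtained from $\calF$ by fixing some, possibly none, of the arguments.

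\begin{theorem}\label{thm:weighted}
For every $\calF$ and $\eps>0$, there is a $(2k)^{O(k)}\cdot\poly$-time $(\alpha^*(\calF^c)-\eps)$-Pareto approximation algorithm for $k$-fold simultaneous \maxfcsp{} with arbitrary weights.
\end{theorem}

This is polynomial time for $k=O(\log n/\log\log n)$. The independent roundings in~\cite{BKS15} are schemes that ignore their Gaussian input. So $\alpha^*(\calF^c)$ is at least the ratio obtained there, which is $1/q^{w-1}$ in general and $3/4$ for \textsc{Max-$w$-SAT}.

\subsubsection{Many objectives can be much harder than one}
\begin{proposition}\label{prop:gap}
For $q\ge2$, let $\calF_q$ consist of the predicates $(x=a)\wedge(y=a)$ for $a\in[q]$. A single instance of this CSP has a $1/2$-approximation algorithm, while $\alpha^*(\calF_q)\le e^2\lceil\ln q\rceil/q$.
\end{proposition}

\subsection{Our techniques}

\paragraph{The algorithm.} An SDP solution has a covariance matrix. If its suitably normalized spectral norm is $\eta$, then a Lipschitz rounding scheme falls noticeably short of its expected value on a given objective with probability $e^{-\Omega(1/\eta)}$. So $\eta\approx1/\log k$ suffices for a union bound. Reaching this by conditioning in an SDP hierarchy takes quasi-polynomial time when $k=\poly(n)$.

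We use only the basic SDP, and maintain a guess $\theta$ for the unknown assignment $f^\star$. Either some SDP solution has a small second moment about $\theta$, and we are done, or duality gives a distribution over directions that correlate with $f^\star-\theta$. A random step from this distribution moves $\theta$ closer to $f^\star$ with constant probability. There can be only $O(\Delta\log k)$ such steps in a row, so the search succeeds with probability $k^{-O(\Delta)}$.

\paragraph{Forbidding lotteries.} The hard instance has only $O(\log n)$ blocks of long codes. We can therefore afford a separate objective for every way of choosing one dictatorship test per block. Whichever scheme an assignment follows in a block, some objective runs the worst test for that scheme, in all blocks at once.

\paragraph{Consistency without consistency tests.} The blocks must still be tied together. A constraint that joins two blocks would have to be as tight as the dictatorship test, which is the usual reason for needing Unique Games. We use no such constraints. Each objective instead \emph{erases} some coordinates of each long code, by resampling them. We include all short descriptions of erasures that spare every honest solution in almost all blocks. If the source problem has no solution, even with lists, then one of these erasures removes all influential coordinates in all blocks.

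\subsection{Related Work}

For constant $k$, Bhangale, Khot, Kopparty, Sachdeva and Thiruvenkatachari~\cite{BKKST18} gave a $0.8780$-approximation for simultaneous \maxcut. Bhangale and Khot~\cite{BK20} showed that reaching the Goemans--Williamson ratio there is Unique Games hard. These bounds do not match, and we know of no earlier characterization that covers every CSP.

Rounding an SDP solution of low global correlation goes back to~\cite{BRS11,RT12}. Raghavendra and Tan~\cite{RT12} applied it to cardinality constraints and built corresponding dictatorship tests. Brakensiek, Huang, Potechin and Zwick~\cite{BHPZ25} proved a limit on this approach for \textsc{Max-Bisection}. The closest algorithm for large $k$ is that of Abbasi-Zadeh et al.~\cite{ABGNSS20}, for \maxcut{} with $k$ side constraints in time $n^{\poly(\log k)}$. Our search is analyzed by a perceptron-style potential, and it plays the role of subspace enumeration in~\cite{ABS10}.

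The passage from low-influence functions to rounding schemes (Lemma~\ref{lem:scheme}) is Raghavendra's~\cite{Rag08}. Our reduction starts from a theorem of Guruswami, Ren and Sandeep~\cite{GRS24}, which builds on Barto and Kozik~\cite{BK22}. Erasures resemble Feige's partition systems~\cite{Fei98}. Codes of logarithmic length have been used to create parameterized gaps before, for example in~\cite{KL21}.

\subsection{Discussion}

Our hardness result uses polynomially many objectives. It does not determine the threshold for constant $k$, where Theorem~\ref{thm:weighted} gives only a lower bound. That case remains open, even for \maxcut. It also leaves open the threshold for exactly regular instances, since our $\Delta$ grows as $\eps\to0$. Finally, we do not know whether $\mathsf{W}[1]$-hardness can be replaced by $\mathsf{NP}$-hardness.

\subsection{Organization of this paper}

Section~\ref{sec:notation} defines $\alpha^*$. Sections~\ref{sec:balanced} and~\ref{sec:weighted} give the two algorithms, and Section~\ref{sec:hardness} proves hardness. The appendices state the analytic facts we use and prove Proposition~\ref{prop:gap}.

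\section{Notation}\label{sec:notation}

Let $\Dist\subset\R^q$ be the set of distributions on $[q]$, and let $\Dist_N$ contain those whose entries are multiples of $1/N$. Let $H\subset\R^q$ be the space of vectors with coordinate sum $0$, and let $J$ be the orthogonal projector onto $H$. For a predicate $P$ of arity $r$ and $y_1,\dots,y_r\in\Dist$, put
\[
P(y_1,\dots,y_r)=\sum_{a\in[q]^r}P(a)\prod_{j}y_j(a_j).
\]
This function is $1$-Lipschitz in each argument for the $\ell_1$ norm.

For a distribution $\mu$ on $[q]^r$, we write $p_1,\dots,p_r$ for its marginals and $\mu(P)=\E_{a\sim\mu}P(a)$. Let $\Cov(\mu)$ be the covariance matrix of the indicator vector $(e_{a_1},\dots,e_{a_r})\in\R^{qr}$ for $a\sim\mu$. The \emph{Gaussians of $\mu$} in dimension $d$ are matrices $G_1,\dots,G_r\in\R^{q\times d}$ whose stacked columns are $d$ independent samples of $\mathcal N(0,\Cov(\mu))$. Each $G_j$ lies in $H^d$, which carries the Frobenius norm.

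An \emph{$N$-configuration} is a pair $(P,\mu)$ with $P\in\calF$ and $\mu(P)>0$, where all entries of $\mu$ are multiples of $1/N$. Let $\Conf_N$ be the finite set of $N$-configurations.

\begin{definition}
An \emph{$N$-scheme} $\calR$ consists of an integer $d$ and a Borel function $\calR_p:\R^{q\times d}\to\Dist$ for each $p\in\Dist_N$. For $\mu$ with marginals in $\Dist_N$ and Gaussians $G_1,\dots,G_r$, let
\[
\calR(P,\mu)=\E\,P\big(\calR_{p_1}(G_1),\dots,\calR_{p_r}(G_r)\big).
\]
Define
\[
\alpha_N(\calF)=\sup_{\calR}\ \min_{(P,\mu)\in\Conf_N}\frac{\calR(P,\mu)}{\mu(P)},
\qquad
\alpha^*(\calF)=\inf_{N\ge1}\alpha_N(\calF).
\]
\end{definition}

Uniformly random labels show that $\alpha^*\ge q^{-w}$, and point masses $\mu$ show that $\alpha^*\le1$. As is customary, we describe algorithms with exact SDP solutions and exact Gaussian samples.

\section{Simultaneous \maxfcsp{} on balanced instances}\label{sec:balanced}

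Both algorithms follow from one statement. For a list of instances, put
\[
D(v)=\max_\ell\deg(v,\calW_\ell),\qquad \omega=\sum_{v}D(v).
\]
We also write $D$ for the diagonal matrix on $V\times[q]$ with entries $D(v)$.

\begin{theorem}\label{thm:core}
For every $\calF$ and $\eps>0$ there is $\kappa>0$ with the following property. For all constants $M,\zeta>0$ there are $c>0$ and an algorithm running in time $(2k)^{O(1+\omega)}\cdot\poly$. Suppose that $|\calW_\ell|\le M$ for all $\ell$, that $D(v)\le c/\ln(2k)$ for all $v$, and that some assignment meets all the targets $c_\ell$. Then with probability at least $0.9$ the algorithm finds $f$ with
\[
\val(f,\calW_\ell)\ \ge\ \max\{(\alpha^*-\eps)c_\ell,\ \kappa|\calW_\ell|\}-\zeta\qquad\text{for all }\ell.
\]
\end{theorem}

We may assume that $\eps\le\alpha^*/2$.

\subsection{SDP relaxation}

The unknowns are a vector $p=(p_v)_{v\in V}$ with $p_v\in\Dist$, a symmetric matrix $X$ indexed by $V\times[q]$, and a distribution $\mu_C$ on the assignments to each constraint $C$. Let $P_C$ be the predicate of $C$. We require that
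\begin{itemize}[itemsep=0pt]
\item $X\succeq pp^\top$, and $X_{vv}=\mathrm{diag}(p_v)$ for all $v$;
\item $\mu_C$ has marginal $p_v$ on each $v\in C$, and marginal $X_{uv}$ on each pair $u\ne v$ in $C$;
\item $\sum_C\calW_\ell(C)\mu_C(P_C)\ge c_\ell$ for all $\ell$.
\end{itemize}
The feasible set $\calK$ is compact and convex. If $x^\star$ is the indicator vector of $f^\star$, then $\calK$ contains a point with $p=x^\star$ and $X=x^\star x^{\star\top}$. The \emph{covariance} of a solution is $K=X-pp^\top$. Its principal submatrix on the variables of $C$ is $\Cov(\mu_C)$.

\subsection{Rounding one constraint}

We first turn a nearly optimal scheme into a Lipschitz one that handles every local distribution.

\begin{lemma}\label{lem:round}
There are constants $d,\sigma,\kappa>0$, with $\sigma\le1$, and functions $\phi_p:H^d\to\Dist$ for $p\in\Dist$, such that $\phi_p(z)$ can be sampled efficiently and the following hold.
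\begin{enumerate}
\item Each coordinate of $\phi_p$ is $(1/\sigma)$-Lipschitz.
\item For every $P\in\calF$ and every distribution $\mu$ on its inputs, the Gaussians of $\mu$ satisfy
\[
\E\,P\big(\phi_{p_1}(G_1),\dots,\phi_{p_r}(G_r)\big)\ \ge\ \max\{(\alpha^*-\eps)\mu(P),\ \kappa\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\gamma=\eps/(3w)$, $\kappa_0=(\gamma/2q)^w$ and $\sigma^2=\gamma/(4q)$. Choose $N\ge2q/\gamma$ so large that $\xi=2q^w/N$ satisfies
\[
w\xi\le\sigma^2,\qquad \xi\,(1+q^ww^2/\sigma^2)\le\eps\kappa_0/3.
\]
Fix an $N$-scheme $\calR$ of ratio at least $\alpha^*-\eps/3$ on $\Conf_N$. Since $\Conf_N$ is finite, approximation in $L^1$ lets us take each $\calR_p$ to be a step function with a finite description.

\emph{Smoothing.} Given $p$, round each entry of $(1-\gamma)p+\gamma\mathbf 1/q$ down to a multiple of $1/N$, and add the missing mass to the first entry. The result is
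\[
p'=(1-\gamma)p+\gamma\nu_p\in\Dist_N,
\]
where $\nu_p\in\Dist$ has all entries at least $1/(2q)$. Thus $\Cov(\nu_p)\succeq J/(2q)$. Covariance is concave under mixtures, so
\[
\Cov(p')-(1-\gamma)^2\Cov(p)\ \succeq\ \gamma\Cov(\nu_p)\ \succeq\ 2\sigma^2J.
\]
Let $Z_p$ have $d$ independent centered Gaussian columns whose covariance is the left side, and define
\[
\phi_p(z)=\E\,\calR_{p'}\big((1-\gamma)z+Z_p\big).
\]
Convolving a $[0,1]$-valued function on $H^d$ with isotropic Gaussian noise of variance $\sigma^2$ gives a smooth function with gradient norm at most $1/\sigma$. Since $Z_p$ contains such noise as an independent summand, the first claim follows.

Obtain $\mu'$ from $\mu$ by replacing each coordinate $j$, independently with probability $\gamma$, by a sample of $\nu_{p_j}$. The matrix $\Cov(\mu')$ has diagonal blocks $\Cov(p_j')$, and its other blocks are those of $(1-\gamma)^2\Cov(\mu)$. So with independent $Z_{p_j}$, the matrices $(1-\gamma)G_j+Z_{p_j}$ are the Gaussians of $\mu'$. The expectation in the second claim is therefore $\calR(P,\mu')$. Moreover,
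\[
\mu'(P)\ge\max\{(1-\eps/3)\mu(P),\ \kappa_0\},\qquad \Cov(\mu')\succeq2\sigma^2J^{\oplus r}.
\]

\emph{Discretizing.} Round the entries of $N\mu'$ down to integers, removing a total mass $s<q^r$. Each marginal now lacks a nonnegative integer vector of sum $s$. We restore all marginals by adding $s$ suitable tuples. Dividing by $N$ gives a distribution $\mu''$ with the same marginals as $\mu'$ and $\|\mu''-\mu'\|_1\le\xi$. Since $\xi<\kappa_0$, we have $(P,\mu'')\in\Conf_N$.

Let $B=\Cov(\mu'')-\Cov(\mu')$. It is supported on $H^{\oplus r}$, its diagonal blocks vanish, and its other blocks $B_{ij}$ have norm at most $\xi$. Hence $\|B\|\le w\xi\le\sigma^2$, and
\[
\Cov(\mu')+tB-\sigma^2J^{\oplus r}\succeq0\qquad(0\le t\le1).
\]
Let $(z_1^t,\dots,z_r^t)$ have $d$ independent centered Gaussian columns with this covariance. Let $g_{j,a}$ be coordinate $a$ of $\calR_{p_j'}$, convolved with isotropic noise of variance $\sigma^2$ on $H^d$. The function
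\[
F(t)=\sum_{a\in P^{-1}(1)}\E\prod_jg_{j,a_j}(z_j^t)
\]
has $F(0)=\calR(P,\mu')$ and $F(1)=\calR(P,\mu'')$. By Gaussian interpolation (Lemma~\ref{lem:interp}),
\[
F'(t)=\sum_{a\in P^{-1}(1)}\ \sum_{i<j}\E\Big[\big\langle\nabla g_{i,a_i},B_{ij}\nabla g_{j,a_j}\big\rangle\prod_{l\ne i,j}g_{l,a_l}\Big].
\]
So $|F'(t)|\le q^ww^2\xi/\sigma^2$, whatever the dimension $d$. We conclude that
\[
\calR(P,\mu')\ \ge\ (\alpha^*-\eps/3)(\mu'(P)-\xi)-q^ww^2\xi/\sigma^2\ \ge\ (\alpha^*-2\eps/3)\,\mu'(P).
\]
This proves the second claim with $\kappa=\alpha^*\kappa_0/2$.
\end{proof}

\subsection{The Algorithm}

For $\theta\in\R^{V\times[q]}$ and a point of $\calK$, define
\[
A_\theta=D^{1/2}KD^{1/2}+(D^{1/2}p-\theta)(D^{1/2}p-\theta)^\top.
\]
The terms quadratic in $p$ cancel, so $A_\theta$ is affine in $(p,X)$. By the minimax theorem,
\begin{equation}\label{eq:minimax}
\min_{\calK}\|A_\theta\|=\max_{Y\succeq0,\ \mathrm{tr}\,Y=1}\ \min_{\calK}\langle Y,A_\theta\rangle.
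\end{equation}
Optimizers for both sides can be found by semidefinite programming.

\begin{framed}
\noindent\textbf{One trial of Algorithm \textsc{Sim-SDP}.}\\
\textbf{Parameters:} $c=\zeta^2\sigma^2/(16q^2wM)$, \ $\eta=c/\ln(2k)$, \ $t=\lfloor20\omega/\eta\rfloor+1$.
\begin{enumerate}[itemsep=0pt]
\item Set $\theta=0$. Repeat the following at most $t$ times.
\begin{enumerate}[itemsep=0pt]
\item If some point of $\calK$ has $\|A_\theta\|\le\eta$, go to Step 2 with that point.
\item Otherwise let $Y$ attain the maximum in~\eqref{eq:minimax}. Sample $g\sim\mathcal N(0,Y)$ and add $(\sqrt\eta/20)\,g$ to $\theta$.
\end{enumerate}
If $\calK$ is empty, or Step 2 is never reached, the trial fails.
\item Write $K=UU^\top$, and let $U_v$ consist of the $q$ rows of $U$ belonging to $v$. Sample a standard Gaussian matrix $\Gamma$ with $d$ columns.
\item Sample $f(v)$ from $\phi_{p_v}(U_v\Gamma)$, independently for each $v$.
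\end{enumerate}
\end{framed}

\subsection{Analysis}

\subsubsection{Decorrelation}
\begin{lemma}\label{lem:decor}
A trial reaches Step 2 with probability at least $10^{-t}$. When it does, $\|D^{1/2}U\|^2\le\eta$.
\end{lemma}
\begin{proof}
The second claim holds because $D^{1/2}KD^{1/2}\preceq A_\theta$. For the first, let $z=D^{1/2}x^\star-\theta$. Initially $\|z\|^2=\omega$. The point of $\calK$ given by $f^\star$ has $A_\theta=zz^\top$. So whenever Step 1(b) runs, \eqref{eq:minimax} gives $z^\top Yz>\eta$.

Call such a step \emph{lucky} if $\langle g,z\rangle\ge\sqrt\eta$ and $\|g\|^2\le20$. The first event has probability at least $0.15$. The second fails with probability at most $0.05$, since $\E\|g\|^2=1$. So given the past, the step is lucky with probability at least $0.1$. A lucky step decreases $\|z\|^2$ by at least
\[
2\cdot\frac{\sqrt\eta}{20}\cdot\sqrt\eta-\frac{\eta}{400}\cdot20=\frac{\eta}{20}.
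\]
With probability at least $10^{-t}$, all steps taken are lucky. There cannot be $t$ lucky steps in a row, so in that event Step 2 is reached.
\end{proof}

\subsubsection{Concentration}
\begin{lemma}\label{lem:conc}
Once Step 2 is reached, $f$ satisfies the conclusion of Theorem~\ref{thm:core} with probability at least $1/2$.
\end{lemma}
\begin{proof}
Fix $\ell$ and write $d_v=\deg(v,\calW_\ell)$. Then $d_v\le D(v)\le\eta$ and $\sum_vd_v\le wM$. For each constraint $C$, the matrices $(U_v\Gamma)_{v\in C}$ are the Gaussians of $\mu_C$. So Lemma~\ref{lem:round} gives
\[
\E\,\val(f,\calW_\ell)\ge\max\{(\alpha^*-\eps)c_\ell,\ \kappa|\calW_\ell|\}.
\]
Let $\Phi(\Gamma)=\E[\val(f,\calW_\ell)\mid\Gamma]$. By Lemma~\ref{lem:round}, Cauchy--Schwarz and Lemma~\ref{lem:decor},
\begin{align*}
|\Phi(\Gamma)-\Phi(\Gamma')|&\le\frac q\sigma\sum_vd_v\|U_v(\Gamma-\Gamma')\|_F\\
&\le\frac q\sigma\sqrt{wM}\,\|D^{1/2}U(\Gamma-\Gamma')\|_F
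\le\frac q\sigma\sqrt{wM\eta}\,\|\Gamma-\Gamma'\|_F.
\end{align*}
We apply both parts of Lemma~\ref{lem:tails}. First,
\[
\Pr[\Phi\le\E\Phi-\zeta/2]\le\exp\Big(-\frac{\zeta^2\sigma^2}{8q^2wM\eta}\Big)=(2k)^{-2}.
\]
Given $\Gamma$, the labels are independent, and changing $f(v)$ changes the value by at most $d_v$. As $\sum_vd_v^2\le wM\eta$,
\[
\Pr[\val(f,\calW_\ell)\le\Phi-\zeta/2]\le\exp\Big(-\frac{\zeta^2}{2wM\eta}\Big)\le(2k)^{-2}.
\]
A union bound over these $2k$ events finishes the proof.
\end{proof}

\subsubsection{Putting everything together}
\begin{proof}[Proof of Theorem~\ref{thm:core}]
A trial succeeds with probability at least $10^{-t}/2$, and success can be checked. Run $6\cdot10^t=(2k)^{O(1+\omega)}$ trials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Scale each instance and its target so that $|\calW_\ell|=1$. Then $D(v)\le\Delta/n$ and $\omega\le\Delta$, and necessarily $\Delta\ge1$. Use Theorem~\ref{thm:core} with $\eps/2$ in place of $\eps$, with $M=1$, and with $\zeta=\eps\kappa/2$.

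If $\Delta/n>c/\ln(2k)$, try all $q^n=(2k)^{O(\Delta)}$ assignments. Otherwise the theorem applies. The maximum in its conclusion is at least $\kappa$, so subtracting $\zeta$ loses a factor of at most $1-\eps/2$. Hence
\[
\val(f,\calW_\ell)\ge(1-\eps/2)(\alpha^*-\eps/2)c_\ell\ge(\alpha^*-\eps)c_\ell.\qedhere
\]
\end{proof}

\section{Simultaneous \maxfcsp{} with arbitrary weights}\label{sec:weighted}

We now prove Theorem~\ref{thm:weighted}. As in~\cite{BKS15}, we guess $f^\star$ on a small set $S$ of variables. Discard the instances with target $0$, and scale the others so that $c_\ell=1$. A variable is \emph{free} if it lies outside $S$. A constraint is \emph{active} if the guessed values leave it non-constant. An active constraint is an $\calF^c$-constraint on its free variables.

Take $\kappa$ from Theorem~\ref{thm:core} for $\calF^c$ and $\eps/2$, where we may assume $\eps\le1$. Put $M_0=2/\kappa$. Take $c$ for $M=wM_0$ and $\zeta=\eps/2$, and put $\beta=c/(w\ln(2k))$.

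\subsection{The Algorithm}

Initially $S$ is empty and no constraint is \emph{settled}. A constraint of positive weight in $\calW_\ell$ is \emph{open for $\ell$} if it is active and has not been settled for $\ell$.

For each $\ell$, build a weighting $y_\ell$ of its open constraints greedily, starting from zero. Take them in turn, and raise $y_\ell(C)$ until it equals $\calW_\ell(C)$ or some free variable of $C$ has degree $\beta$ in $y_\ell$. Call $\ell$ \emph{rich} if $|y_\ell|\ge M_0$. While some $\ell$ is not rich and has an open constraint, perform a \emph{round for $\ell$}:
\begin{enumerate}[itemsep=0pt]
\item Settle for $\ell$ every open constraint with $y_\ell(C)=\calW_\ell(C)$.
\item Add to $S$ every free variable of degree $\beta$ in $y_\ell$, and branch on the values of these variables.
\item Recompute all the weightings $y_1,\dots,y_k$.
\end{enumerate}

When this stops, define instances $\calW'_\ell$ on the free variables, with targets $c'_\ell$.
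\begin{itemize}[itemsep=0pt]
\item If $\ell$ is rich, $\calW'_\ell$ is $y_\ell$ scaled down to total weight $M_0$, and $c'_\ell=0$.
\item Otherwise, $\calW'_\ell$ is $\calW_\ell$ restricted to the active constraints, and $c'_\ell=\max\{0,1-b_\ell\}$. Here $b_\ell$ is the weight of the constraints made identically true by the guess.
\end{itemize}
Run the algorithm of Theorem~\ref{thm:core} on these instances, and combine its output with the guess. Over all branches, return the assignment that maximizes $\min_\ell\val(f,\calW_\ell)$.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
A constraint that stays open through a round for $\ell$ loses a free variable in that round. So there are at most $w$ rounds for each $\ell$. Each round has $|y_\ell|<M_0$, and so adds at most $wM_0/\beta$ variables. Thus $|S|=O(k\log 2k)$, and there are $(2k)^{O(k)}$ branches.

If $\ell$ is not rich at the end, all its active constraints were settled during its at most $w$ rounds. So in both cases $|\calW'_\ell|\le wM_0$, and all degrees in $\calW'_\ell$ are at most $w\beta=c/\ln(2k)$. Also $\omega\le kw^2M_0$. This gives the running time.

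On the branch that agrees with $f^\star$, the restriction of $f^\star$ meets all the targets $c'_\ell$. So Theorem~\ref{thm:core} applies. If $\ell$ is rich, we get $\val(f,\calW_\ell)\ge\kappa M_0-\zeta\ge1$. Otherwise
\[
\val(f,\calW_\ell)\ge b_\ell+(\alpha^*(\calF^c)-\eps/2)c'_\ell-\eps/2\ge\alpha^*(\calF^c)-\eps.\qedhere
\]
\end{proof}

\section{Hardness results for large $k$}\label{sec:hardness}

A \emph{binary CSP} $\Pi$ has variables $1,\dots,h$, an alphabet $\Sigma$, and constraints $(j,j',E)$ with $E\subseteq\Sigma^2$. It is \emph{$L'$-list satisfiable} if there are sets $\calL_1,\dots,\calL_h\subseteq\Sigma$ of size at most $L'$ such that $E\cap(\calL_j\times\calL_{j'})\neq\emptyset$ for every constraint.

\begin{theorem}[Baby PIH~\cite{GRS24}]\label{thm:baby}
For every constant $L'$, it is $\mathsf W[1]$-hard, with parameter $h$, to distinguish satisfiable binary CSPs from those that are not $L'$-list satisfiable.
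\end{theorem}

We may assume that $|\Sigma|\ge2$ and that $\Pi$ has at least one constraint. Fix $\eps\in(0,1)$, and fix $N$ with $\alpha_N\le\alpha^*+\eps$. Put $\gamma=\eps/w$ and $\delta=\eps/(2N)$. In this section, a \emph{constant} depends only on $\calF$ and $\eps$. In particular it does not depend on $h$.

\subsection{Low-influence functions}

Let $g$ be a function on a finite product probability space, with Efron--Stein decomposition $g=\sum_Sg_S$. The operator $T_{1-\gamma}$ averages $g$ over resampling each coordinate independently with probability $\gamma$. It multiplies $g_S$ by $(1-\gamma)^{|S|}$. Influences are $\Inf_s(g)=\sum_{S\ni s}\|g_S\|_2^2$. If $g$ takes values in $[0,1]$, then
\begin{equation}\label{eq:totalinf}
\sum_s\Inf_s(T_{1-\gamma}g)=\sum_S|S|(1-\gamma)^{2|S|}\|g_S\|_2^2\le1/\gamma.
\end{equation}

For a finite set $\Lambda$, a \emph{family} consists of a function $g_p:\mathrm{supp}(p)^\Lambda\to\Dist$ for each $p\in\Dist_N$. The domain of $g_p$ carries the measure $p^\Lambda$. A coordinate $s\in\Lambda$ is \emph{$\tau$-influential} if $\Inf_s(T_{1-\gamma}g_{p,a})>\tau$ for some $p$ and some output coordinate $a\in[q]$.

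\begin{lemma}\label{lem:scheme}
There is a constant $\tau>0$ such that, for every $\Lambda$ and every family with no $\tau$-influential coordinate, some $(P,\mu)\in\Conf_N$ satisfies
\[
\mathop{\E}_{(a_1,\dots,a_r)\sim\mu^\Lambda}P\big(T_{1-\gamma}g_{p_1}(a_1),\dots,T_{1-\gamma}g_{p_r}(a_r)\big)\le\alpha_N\,\mu(P)+\delta.
\]
\end{lemma}
\begin{proof}
For each $p$, choose an orthonormal basis of the mean-zero functions in $L^2(p)$. Viewing a basis function $\chi$ as a vector in $\R^q$, we have $\chi(a)=\langle\chi,e_a-p\rangle$. Expand $T_{1-\gamma}g_p$ as a vector of multilinear polynomials in the values $\chi(a(s))$. Replace $\chi(a(s))$ by $\langle\chi,G(s)\rangle$, where $G(s)$ is column $s$ of a matrix $G\in\R^{q\times\Lambda}$. Call the result $Q_p(G)$. Let $\proj$ be the Euclidean projection onto $\Dist$. The functions $\calR_p=\proj\circ Q_p$ form an $N$-scheme.

Fix $(P,\mu)\in\Conf_N$. Apply the invariance principle (Theorem~\ref{thm:inv}) on $(\mathrm{supp}(\mu),\mu)^\Lambda$ to the $qr$ functions $g_{p_j,b}(a_j)$, with the Lipschitz test function
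\[
\Psi(y_1,\dots,y_r)=P(\proj\,y_1,\dots,\proj\,y_r).
\]
For a function of $a_j$ alone, noise and influences under $\mu^\Lambda$ agree with those under $p_j^\Lambda$. Substituting independent Gaussians for an orthonormal basis of the mean-zero functions in $L^2(\mu)$ turns $(e_{a_j(s)}-p_j)_j$ into a sample of $\mathcal N(0,\Cov(\mu))$. So for small enough $\tau$, the expectation in the lemma is within $\delta$ of $\calR(P,\mu)$.

One $\tau$ serves the whole finite set $\Conf_N$. By the definition of $\alpha_N$, some configuration has $\calR(P,\mu)\le\alpha_N\mu(P)$.
\end{proof}

By~\eqref{eq:totalinf}, every family has at most $L=\lceil q|\Dist_N|/(\gamma\tau)\rceil$ coordinates that are $\tau$-influential. Put $L'=\lceil2L/\eps^2\rceil$.

\subsection{A list-recoverable code}

\begin{lemma}\label{lem:code}
There is a constant $Q$ such that, for $m=\lceil\log_2|\Sigma|\rceil$, we can construct in time $|\Sigma|^{O(1)}$ a map $\Enc:\Sigma\to[Q]^m$ with the following property. For any $S_1,\dots,S_m\subseteq[Q]$ of size at most $L$, at most $L'$ elements $u\in\Sigma$ have $\Enc(u)_i\in S_i$ for $\eps m$ or more indices $i$.
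\end{lemma}
\begin{proof}
Let $\beta=\eps^2/(2L)$ and $Q=\lceil4^{1/\beta}\rceil$. A given word agrees in more than $\beta m$ positions with at most a $2^mQ^{-\beta m}\le2^{-m}$ fraction of $[Q]^m$. So we can greedily choose $|\Sigma|$ words that pairwise agree in at most $\beta m$ positions.

Suppose that $b$ codewords each meet the sets in at least $\eps m$ positions. Let $b_i$ of them have their $i$-th symbol in $S_i$. Count the triples consisting of an ordered pair of these codewords and a position where they agree. By Cauchy--Schwarz,
\[
\frac{m(\eps b)^2}{L}\le\sum_i\frac{b_i^2}{L}\le bm+b^2\beta m.
\]
Hence $b\le2L/\eps^2$.
\end{proof}

\subsection{The reduction}

Given $\Pi$, put $\Lambda=[Q]^h$. An element of $\Lambda$ gives one code symbol for each variable of $\Pi$. For each $p\in\Dist_N$, fix a map $\lambda_p:[N]\to[q]$ that sends the uniform distribution to $p$.

\paragraph{Variables.} The variables are the tuples
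\[
(i,p,t,x)\in[m]\times\Dist_N\times[n_0]\times[N]^\Lambda.
\]
We call $i$ the \emph{block} and $t$ the \emph{copy}. The number of copies is $n_0=\max\{k,\lceil w^2/\delta\rceil\}$, where $k$ is the number of instances defined below. This number does not depend on $n_0$.

\paragraph{Tests.} For $i\in[m]$, $(P,\mu)\in\Conf_N$ and an \emph{erased set} $B\subseteq\Lambda$, let $\Test(i,P,\mu,B)$ be the following distribution on constraints.
\begin{enumerate}[itemsep=0pt]
\item For each $s\in\Lambda$, independently draw $(a_1(s),\dots,a_r(s))\sim\mu$.
\item Independently resample each $a_j(s)$ from $p_j$, with probability $1$ if $s\in B$ and with probability $\gamma$ otherwise.
\item Independently choose each $x_j(s)$ uniformly from $\lambda_{p_j}^{-1}(a_j(s))$. Choose distinct $t_1,\dots,t_r\in[n_0]$ uniformly.
\item Output $P$ applied to the variables $(i,p_j,t_j,x_j)$, $j=1,\dots,r$.
\end{enumerate}
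The $j$-th variable is uniform among the variables that begin with $(i,p_j)$.

\begin{definition}
An \emph{erasure} consists of a constraint $(j,j',E)$ of $\Pi$ and sets $A_1,\dots,A_m\subseteq[Q]^2$ of size at most $L$. Its erased sets are $B_i=\{s\in\Lambda:(s_j,s_{j'})\in A_i\}$. The erasure is \emph{safe} if every $(u,u')\in E$ has $(\Enc(u)_i,\Enc(u')_i)\in A_i$ for fewer than $\eps m$ indices $i$.
\end{definition}

\paragraph{Instances.} For every safe erasure and every sequence $((P_i,\mu_i))_{i\in[m]}\in\Conf_N^m$, we create the instance
\begin{equation}\label{eq:instance}
\calW=\frac1m\sum_{i=1}^m\frac{\Test(i,P_i,\mu_i,B_i)}{\mu_i(P_i)},
\end{equation}
with target $(1-\eps)^2$. Here each test is read as a weighting of the constraints.

\subsection{Analysis}

\begin{lemma}[Size and balance]\label{lem:size}
The reduction takes time $g(h)\cdot|\Pi|^{O(1)}$ for a computable function $g$, with an exponent that is a constant. It has $k\le n$, and all its instances are $\Delta$-balanced for $\Delta=wN|\Dist_N|$.
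\end{lemma}
\begin{proof}
For each constraint of $\Pi$, the number of choices of sets $A_i$ and configurations is at most
\[
\big((Q^2+1)^L\,|\Conf_N|\big)^m=|\Sigma|^{O(1)}.
\]
Safety can be checked by going through $E$. So $k$ and $n_0$ are $|\Pi|^{O(1)}$. There are $n=m|\Dist_N|\,n_0N^{Q^h}\ge k$ variables. Each instance has at most $|\calF|n^w$ constraints, whose weights can be computed by enumerating the random choices in the tests.

Since $1/N\le\mu_i(P_i)\le1$, each instance has $|\calW|\ge1$. Each variable has degree at most
\[
\frac Nm\cdot\frac{w}{n_0N^{|\Lambda|}}=\frac\Delta n.\qedhere
\]
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
If $\Pi$ is satisfiable, then some assignment meets every target.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_h$ satisfy $\Pi$. Put $s^i=(\Enc(u_1)_i,\dots,\Enc(u_h)_i)\in\Lambda$, and define
\[
f^\star(i,p,t,x)=\lambda_p(x(s^i)).
\]
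If $s^i\notin B$, then $f^\star$ passes $\Test(i,P,\mu,B)$ with probability at least $(1-\gamma)^w\mu(P)\ge(1-\eps)\mu(P)$. For a safe erasure on $(j,j',E)$ we have $(u_j,u_{j'})\in E$, so $s^i\in B_i$ for fewer than $\eps m$ blocks. Hence $f^\star$ has value at least $(1-\eps)^2$ on~\eqref{eq:instance}.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $\Pi$ is not $L'$-list satisfiable, then every assignment $f$ has value at most $\alpha^*+2\eps$ on some instance.
\end{lemma}
\begin{proof}
For each block $i$, define a family $(g^i_p)_p$. The distribution $g^i_p(a)$ is the law of $f(i,p,t,x)$, where $t$ is uniform and the $x(s)$ are independent and uniform in $\lambda_p^{-1}(a(s))$. Let $I_i\subseteq\Lambda$ be the set of $\tau$-influential coordinates of this family, so that $|I_i|\le L$.

\emph{Choosing the erasure.} For $j\in[h]$, let
\[
\calL_j=\big\{u\in\Sigma:\ \Enc(u)_i\in\{s_j:s\in I_i\}\text{ for at least $\eps m$ indices }i\big\}.
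\]
By Lemma~\ref{lem:code}, $|\calL_j|\le L'$. So some constraint $(j,j',E)$ has $E\cap(\calL_j\times\calL_{j'})=\emptyset$. Put $A_i=\{(s_j,s_{j'}):s\in I_i\}$. If a pair $(u,u')$ has $(\Enc(u)_i,\Enc(u')_i)\in A_i$ for at least $\eps m$ indices, then $u\in\calL_j$ and $u'\in\calL_{j'}$, so $(u,u')\notin E$. This erasure is therefore safe. It has $B_i\supseteq I_i$ for every $i$.

\emph{Choosing the configurations.} Fix $i$. Let $\bar g_p$ be $g^i_p$ averaged over the coordinates in $B_i$. Averaging deletes the Efron--Stein components that meet $B_i$, and keeps the others. So the family $(\bar g_p)_p$ has no $\tau$-influential coordinate. Let $(P_i,\mu_i)$ be the configuration that Lemma~\ref{lem:scheme} gives for it.

Suppose that the copies $t_1,\dots,t_r$ in $\Test(i,P_i,\mu_i,B_i)$ were drawn independently. This changes the test by at most $w^2/n_0\le\delta$ in total variation. Given the outcome $(a_1,\dots,a_r)$ of Step 1, the $r$ values of $f$ would then be independent, with laws $T_{1-\gamma}\bar g_{p_1}(a_1),\dots,T_{1-\gamma}\bar g_{p_r}(a_r)$. So $f$ passes the actual test with probability at most
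\[
\alpha_N\,\mu_i(P_i)+2\delta\le(\alpha_N+\eps)\,\mu_i(P_i),
\]
where we used $\mu_i(P_i)\ge1/N$. The instance~\eqref{eq:instance} for this erasure and these configurations has value at most $\alpha_N+\eps\le\alpha^*+2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Given a ratio $\alpha>\alpha^*$, choose $\eps$ so small that $\alpha(1-\eps)^2>\alpha^*+2\eps$, and take $\Delta$ from Lemma~\ref{lem:size}. Suppose that there is a polynomial time $\alpha$-Pareto approximation algorithm for $\Delta$-balanced instances. Run it, up to its time bound, on the output of the reduction. Accept if it returns an assignment of value at least $\alpha(1-\eps)^2$ on every instance.

By Lemma~\ref{lem:complete}, we accept a satisfiable $\Pi$ with probability at least $0.9$. By Lemma~\ref{lem:sound}, we never accept a $\Pi$ that is not $L'$-list satisfiable. By Lemma~\ref{lem:size}, this is a fixed-parameter algorithm for the problem in Theorem~\ref{thm:baby}.
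\end{proof}

\appendix

\section{Concentration inequalities and invariance}

\begin{lemma}[Gaussian concentration; McDiarmid's inequality]\label{lem:tails}
Let $t>0$. If $F$ is a $b$-Lipschitz function of a standard Gaussian vector, then $\Pr[F\le\E F-t]\le\exp(-t^2/(2b^2))$. If $F$ is a function of independent random variables, and changing the $i$-th one changes $F$ by at most $b_i$, then $\Pr[F\le\E F-t]\le\exp(-2t^2/\sum_ib_i^2)$.
\end{lemma}

\begin{lemma}[Gaussian interpolation]\label{lem:interp}
Let $\Psi$ be a smooth function with bounded derivatives. Let $z^t\sim\mathcal N(0,C+tB)$, where $C+tB\succeq0$ for $t\in[0,1]$. Then
\[
\frac{d}{dt}\,\E\,\Psi(z^t)=\frac12\,\E\,\big\langle B,\nabla^2\Psi(z^t)\big\rangle.
\]
\end{lemma}

\begin{theorem}[Invariance principle~\cite{MOO10,IM12}]\label{thm:inv}
Let $(\Omega,\mu)$ be a finite probability space, let $\gamma\in(0,1)$ and $\delta>0$, and let $\Psi:\R^b\to\R$ be Lipschitz. There is $\tau>0$ such that the following holds for every finite set $\Lambda$. Let $g=(g_1,\dots,g_b):\Omega^\Lambda\to[0,1]^b$ satisfy $\Inf_s(T_{1-\gamma}g_j)\le\tau$ for all $s$ and $j$. Write $T_{1-\gamma}g$ as a vector $Q$ of multilinear polynomials in an orthonormal basis of the mean-zero functions on each coordinate. If $\mathcal G$ is obtained by replacing these basis functions by independent standard Gaussians, then
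\[
\big|\E\,\Psi(T_{1-\gamma}g)-\E\,\Psi(Q(\mathcal G))\big|\le\delta.
\]
\end{theorem}

\section{The gap between one objective and many}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
For a single instance, take an optimal solution of the relaxation in Section~\ref{sec:balanced} and round its marginals as in~\cite{KT02}. In each round, draw a uniform label $a$ and a uniform $t\in[0,1]$, and give label $a$ to every unlabelled $v$ with $p_v(a)\ge t$. Consider a constraint $C=(u=a)\wedge(v=a)$. In the first round that labels $u$ or $v$, both receive $a$ with probability
\[
\frac{\min\{p_u(a),p_v(a)\}}{\sum_b\max\{p_u(b),p_v(b)\}}\ge\frac{\mu_C(P_C)}{2}.
\]
This gives ratio $1/2$ in expectation.

For the upper bound, let $\rho=1/\lceil\ln q\rceil$ and $N=q^2/\rho$. Let $\mu$ choose a uniform pair of equal labels with probability $\rho$, and two independent uniform labels otherwise. Its entries are multiples of $1/N$. Both marginals are the uniform distribution $p$, and its Gaussians $G_1,G_2$ are $\rho$-correlated.

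For any $N$-scheme, some coordinate $g=\calR_{p,a}$ has $\E g(G_1)\le1/q$. Let $P$ be the predicate for this label $a$. By Gaussian hypercontractivity and $0\le g\le1$,
\[
\calR(P,\mu)=\E\,g(G_1)g(G_2)\le\|g\|_{1+\rho}^2\le q^{-2/(1+\rho)}\le q^{-2+2\rho}\le e^2/q^2.
\]
Since $\mu(P)\ge\rho/q$, we get $\alpha^*(\calF_q)\le\alpha_N(\calF_q)\le e^2\lceil\ln q\rceil/q$.
\end{proof}

\end{document}
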